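\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Poisson}{\mathcal{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic measure, and the constant term in lower bounds for Lebesgue functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be the Lebesgue function of Lagrange interpolation at $n$ arbitrary nodes in $[-1,1]$. We prove the conjecture of Erd\H{o}s that the Chebyshev nodes minimize $\int_{-1}^1\lambda$ up to an additive $o(1)$, with a power saving in the error. The best previous error term, due to Tao, was $o(\log n)$. More generally, for every interval $I\subset[-1,1]$ we determine the least possible values of $\sup_I\lambda$ and of $\int_I\lambda$ up to $o(1)$. The constant terms are expressed through a nonlocal Dirichlet form.

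The lower bounds rest on the invariance of harmonic measure under a pair of rational Herglotz functions, together with a local trace formula. The method also gives the sharp leading terms on arbitrary sets of positive measure, and answers two questions of Erd\H{o}s on the size of $\lambda$ at a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lower bounds for the Lebesgue function}

Given \emph{nodes} $-1\le x_1<\dots<x_n\le 1$, the \emph{Lagrange basis functions} and the \emph{Lebesgue function} are
$$ \ell_k(x)\coloneqq\prod_{j\ne k}\frac{x-x_j}{x_k-x_j},\qquad \lambda(x)\coloneqq\sum_{k=1}^n|\ell_k(x)|.$$
We ask how small $\lambda$ can be made, in the sup norm or in the mean, by a good choice of nodes.

For the sup norm on all of $[-1,1]$ the answer is known. Following work of Faber, Bernstein, and Erd\H{o}s and Tur\'an \cite{et}, Erd\H{o}s \cite{erdos} obtained the lower bound $\frac2\pi\log n-O(1)$. V\'ertesi \cite{vertesi} then showed that the minimum is $\frac2\pi\log n+C+o(1)$, where
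$$ C\coloneqq\frac2\pi\Bigl(\gamma+\log\frac4\pi\Bigr)=0.5212\dots$$
and $\gamma$ is Euler's constant.

For the integral, Brutman, Gopengauz and Toledano \cite{bgt} showed that the Chebyshev nodes $\cos\frac{(2k-1)\pi}{2n}$ give $\int_{-1}^1\lambda=\frac8{\pi^2}\log n+C'+o(1)$. Their constant can be written (see Section \ref{constr-sec}) as
\begin{equation}\label{cprime}
C'\coloneqq\frac{8c_0}{\pi^2}=1.4170\dots,\qquad c_0\coloneqq\gamma+\log2+2\sum_{k\ge1}\frac{\log k}{4k^2-1}.
\end{equation}
Erd\H{o}s \cite{cluj} conjectured that these nodes are asymptotically optimal. In the precise form recorded in \cite{tao}, the conjecture is that
\begin{equation}\label{conj}
\int_{-1}^1\lambda(x)\,dx\ge\frac8{\pi^2}\log n+C'-o(1)
\end{equation}
for all nodes. The order of magnitude $\log n$ was established, on every fixed subinterval, by Erd\H{o}s and Szabados \cite{esz}; see also \cite{eszv}.

The strongest results that we know of are those of Tao \cite[Theorem 1.10]{tao}, who proved that for a fixed interval $I\subset[-1,1]$,
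\begin{equation}\label{tao}
\sup_{I}\lambda\ge\frac2\pi\log n-O_I(1),\qquad \int_I\lambda\ge\frac{4|I|}{\pi^2}\log n-o(\log n).
\end{equation}
The first bound settled a problem from \cite{et}, and the second gives the leading term of \eqref{conj}. The related problem of minimizing $\int_{-1}^1\sum_k\ell_k^2$ was recently solved to second order in \cite{ygb}, by different methods.

\subsection{Main results}

We determine the optimal constant term in both bounds of \eqref{tao}. For real $f\in L^2([-1,1])$ define the \emph{energy}
$$ \En(f)\coloneqq\frac12\int_{-1}^1\int_{-1}^1\frac{(f(x)-f(y))^2}{|x-y|}\,dx\,dy\in[0,+\infty].$$
For an interval $I=[a,b]\subset[-1,1]$, the \emph{ground state energy} is
$$ \En_*(I)\coloneqq\inf\{\En(f):\|f\|_2=1,\ f=0\text{ outside }I\}.$$
We also have the explicit formula
$$ \En(1_I)=\int_a^b\log\frac{1-x^2}{(x-a)(b-x)}\,dx.$$
Both quantities vanish when $I=[-1,1]$.

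\begin{theorem}[Main theorem]\label{main}
Let $I\subset[-1,1]$ be a fixed closed interval. The infima below range over all choices of $n$ distinct nodes in $[-1,1]$.
\begin{itemize}
\item[(i)] (Sup norm) One has
$$ \inf\,\sup_{x\in I}\lambda(x)=\frac2\pi\log n+C-\frac1\pi\En_*(I)+o(1).$$
\item[(ii)] (Integral) One has
$$ \inf\int_I\lambda(x)\,dx=|I|\Bigl(\frac4{\pi^2}\log n+\frac{C'}2\Bigr)-\frac2{\pi^2}\En(1_I)+o(1).$$
In the lower bound the error is $O(n^{-1/100}\log n)$, uniformly in $I$.
\end{itemize}
\end{theorem}

\begin{corollary}[Erd\H{o}s's conjecture]
For all $n\ge2$ and all nodes,
$$\int_{-1}^1\lambda(x)\,dx\ge\frac8{\pi^2}\log n+C'-O(n^{-1/100}\log n).$$
\end{corollary}

The case $I=[-1,1]$ of Theorem \ref{main}(i) is V\'ertesi's theorem, which we do not use. We have not optimized the exponent $1/100$, and we do not identify the exact minimizers for finite $n$.

\begin{example}[Centered intervals]
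Let $I=[-r,r]$. Keeping only the pairs $(x,y)$ with exactly one point in $I$ gives $\En_*(I)\ge2\log\frac1r$. Testing with $1_I$ gives $\En_*(I)\le2\log\frac1r+2-2\log2$. The least value of $\sup_I\lambda$ is therefore $\frac2\pi\log(rn)+O(1)$ for $n$ large depending on $r$. So the dependence on $I$ in the first bound of \eqref{tao} cannot be removed, as anticipated in \cite[Remark 1.12]{tao}.
\end{example}

At leading order, intervals can be replaced by arbitrary sets. Here the correct order of magnitude goes back to Erd\H{o}s and V\'ertesi \cite{ev}.

\begin{theorem}[Measurable sets]\label{meas}
Let $E\subset[-1,1]$ be a fixed set of positive measure. Then, uniformly in the nodes,
$$ \operatorname*{ess\,sup}_{E}\lambda\ge\Bigl(\frac2\pi-o(1)\Bigr)\log n,\qquad \int_E\lambda\ge\Bigl(\frac{4|E|}{\pi^2}-o(1)\Bigr)\log n.$$
\end{theorem}

We also answer two questions from \cite{cluj}, \cite[Problem 1132]{bloom} that were left open in \cite[Remark 1.12]{tao}.

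\begin{theorem}[Lower bounds at a point]\label{point}
For each $n$, let $\lambda^{(n)}$ be the Lebesgue function of some $n$ nodes.
\begin{itemize}
\item[(i)] (Almost every point) For almost every $x\in[-1,1]$ one has $\limsup_n\lambda^{(n)}(x)/\log n\ge\frac2\pi$.
\item[(ii)] (Bounded loss) For a dense set of $x\in[-1,1]$ one has $\limsup_n(\lambda^{(n)}(x)-\frac2\pi\log n)>-\infty$.
\end{itemize}
\end{theorem}

The loss in (ii) is allowed to depend on $x$. Solutions to Problem 1132 may already have been announced informally, and we claim no priority for Theorem \ref{point}.

\subsection{Proof sketch for the sup norm bound}

Let $P$ be the node polynomial, and let $\sigma(z)$ be $\pi$ times the Poisson integral of the measure $\sum_k\delta_{x_k}/|P'(x_k)|$. Then $\lambda(x)$ is $|P(x)|$ times an integral of $\sigma$ along the vertical ray above $x$. So we need to show that $|P|$ and $\sigma$ cannot both be small.

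Separating the even nodes from the odd ones writes $2/P$ as a difference of two rational maps of the upper half-plane to itself. Under harmonic measure from $z$, each map has an exact Cauchy distribution, with nearly the same center and with width about $\sigma(z)$. Two such variables must sometimes lie in a common interval of length slightly more than $2\sigma(z)$, and there $|P|$ is at least about $1/\sigma(z)$. The precise inequality (Proposition \ref{key}(i)) is sharp for a sinusoid at \emph{every} height above a peak. This lets us treat the microscopic scales without loss.

\subsection{Proof sketch for the integral bound}

The same pair of Cauchy variables gives a sharp lower bound for Poisson averages of $|P|$, which handles the pairs $(x,x_k)$ that are not too close. For close pairs we use a different idea.

As a toy model, consider trigonometric interpolation at $2N+1$ arbitrary nodes. Computing the trace of translation by $v$ in the Lagrange basis and in the Fourier basis gives
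$$ \sum_k\ell_k(x_k+v)=\sum_{|j|\le N}e^{ijv}.$$
Hence $\int_0^{2\pi}\lambda$ is at least the $L^1$ norm of the Dirichlet kernel, with equality for equally spaced nodes. Lemma \ref{trace} is a local version of this identity for algebraic polynomials.

\subsection{Acknowledgment of earlier ideas}

The amplitude function in Section \ref{sup-sec} and the Baire reduction in Section \ref{meas-sec} are from \cite{tao}. Lemma \ref{linear} is a quantitative variant of \cite[Theorem 4.1(ii)]{tao}. The symmetrization \eqref{amgm} is in the spirit of \cite{esz} and \cite[\S6]{tao}. The invariance of Cauchy laws goes back to Boole and L\"owner; see \cite{letac}. The extremal coupling in Proposition \ref{key}(ii) is known from optimal transport with Coulomb cost \cite{cdd}. The toy trace identity is a form of the averaging argument of Faber, Marcinkiewicz and Berman; see \cite[Chapter 6]{cheney}. Our constructions use Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{szego}, and Tuck's diagonalization \cite{tuck} of the form $\En$.

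\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ for $|X|\le cY$, with $c$ absolute unless otherwise indicated, and $X\asymp Y$ for $X\ll Y\ll X$. The parameter $n$ is always large. In the lower bounds, $o(1)$ is uniform in the nodes.

The Poisson kernel is $\Poisson_t(x)\coloneqq\frac{t}{\pi(x^2+t^2)}$, and harmonic measure in the upper half-plane is $d\omega_{x+it}(v)\coloneqq\Poisson_t(x-v)\,dv$. Note that $\omega_{x+it}(\R\setminus[x-R,x+R])\le t/R$. We put $E^c\coloneqq\R\setminus E$ and $I_\delta\coloneqq\{x:[x-\delta,x+\delta]\subset I\}$, and write $cI$ for the concentric dilate of $I$ by the factor $c$. Finally,
$$\kappa_0(x)\coloneqq\frac n{\sqrt{1-x^2}}$$
is the local frequency of the Chebyshev polynomial $\mathsf T_n$.

\section{Some complex and harmonic analysis}

\subsection{Two Herglotz functions}

Let $P$ be the positive multiple of $\prod_k(z-x_k)$ for which the weights $w_k\coloneqq1/|P'(x_k)|$ sum to $1$. Then
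$$ |\ell_k(x)|=\frac{|P(x)|w_k}{|x-x_k|},\qquad\frac1{P(z)}=\sum_k\frac{(-1)^{n-k}w_k}{z-x_k}.$$
Writing $\Delta(z)\coloneqq\min_k|z-x_k|$, we deduce that
\begin{equation}\label{crude}
|P(z)|\ge\Delta(z)\quad(z\in\mathbb C),\qquad |P(x)|\le2\lambda(x)\quad(x\in[-1,1]).
\end{equation}
For $z=x+it$ with $t>0$, define $\sigma(z)>0$ and $h(z)>0$ by
$$ \sigma(z)=\sigma_t(x)\coloneqq\sum_k\frac{w_kt}{(x-x_k)^2+t^2},\qquad \sinh h(z)\coloneqq\sigma(z)|P(z)|.$$
We have $\sigma_{s+t}=\Poisson_s*\sigma_t$, and away from the nodes
\begin{equation}\label{ray}
\lambda(x)=|P(x)|\cdot\frac2\pi\int_0^\infty\sigma_t(x)\,\frac{dt}t.
\end{equation}

The two rational functions
$$ F_\pm(z)\coloneqq\sum_k\frac{(1\pm(-1)^{n-k})w_k}{x_k-z}$$
are real on $\R$, map the upper half-plane to itself, and obey
\begin{equation}\label{fpm}
F_+-F_-=-\frac2P,\qquad \Im\frac{F_++F_-}2=\sigma.
\end{equation}

\begin{lemma}[Overlap]\label{overlap}
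Let $\Im z>0$, let $J$ be an interval, and let $E\subset\R$ be measurable. Then
$$ \omega_z(\{x\in E:F_+(x),F_-(x)\in J\})\ge\omega_{F_+(z)}(J)+\omega_{F_-(z)}(J)-1-\omega_z(E^c).$$
\end{lemma}

\begin{proof}
The function $z\mapsto\omega_{F_\pm(z)}(J)$ is bounded and harmonic, with boundary values $1_J(F_\pm(x))$ outside a finite set. It therefore equals $\omega_z(\{F_\pm\in J\})$. Now apply the union bound to the complements of the three events.
\end{proof}

\begin{proposition}[Key inequalities]\label{key}
Let $\Im z>0$.
\begin{itemize}
\item[(i)] (Distributional bound) For every $M>0$,
$$ M\sigma(z)+5\,\omega_z(\{|P|\ge M\})\ge\tanh h(z).$$
\item[(ii)] ($L^1$ bound) For every bounded measurable $E\subset\R$,
$$ \sigma(z)\int_E|P|\,d\omega_z\ge\frac2\pi-O\Bigl(\omega_z(E^c)+\frac1{\sinh h(z)}\Bigr).$$
\end{itemize}
\end{proposition}

\begin{proof}
Abbreviate $\sigma=\sigma(z)$ and $h=h(z)$. Subtract a common real constant from $F_\pm$, which affects neither \eqref{fpm} nor Lemma \ref{overlap}. We may then assume that
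$$\zeta_\pm\coloneqq F_\pm(z)=i\sigma\pm d,\qquad |d|=\frac1{|P(z)|}=\frac\sigma{\sinh h}.$$

For (i), put $\rho\coloneqq(\sigma^2+|d|^2)^{1/2}=\sigma\coth h$. We may assume $1/M>\rho$, since otherwise $M\sigma\ge\tanh h$. The angles $\theta_\pm\coloneqq\pi\omega_{\zeta_\pm}([-\rho,\rho])\in(0,\pi)$ satisfy
$$ \cot\theta_\pm=\frac{|\zeta_\pm|^2-\rho^2}{2\rho\Im\zeta_\pm}=\pm\frac{\sigma\Im d}{\rho(\sigma\pm\Im d)}.$$
As $\sigma\pm\Im d>0$, we get $\cot\theta_++\cot\theta_-\le0$, that is, $\theta_++\theta_-\ge\pi$. For real $|v|\ge\rho$ we have $|v-\zeta_\pm|^2\le(|v|+\sqrt2\rho)^2\le6v^2$. So the densities of $\omega_{\zeta_+}$ and $\omega_{\zeta_-}$ at $v$ add up to at least $\sigma/(3\pi v^2)$. With $J\coloneqq[-1/M,1/M]$ this gives
$$ \omega_{\zeta_+}(J)+\omega_{\zeta_-}(J)-1\ge\frac{2\sigma}{3\pi}\Bigl(\frac1\rho-M\Bigr)\ge\frac{\tanh h-M\sigma}5.$$
If $F_+(x),F_-(x)\in J$ then $|P(x)|\ge M$ by \eqref{fpm}, so (i) follows from Lemma \ref{overlap}.

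For (ii) we may assume $\sinh h\ge2$. We use the identity
\begin{equation}\label{layer}
\frac2{|X-Y|}=\iint_{p<q}1_{X,Y\in[p,q]}\,d\nu(p,q),\qquad d\nu\coloneqq\frac{4\,dp\,dq}{(q-p)^3},
\end{equation}
valid for distinct reals $X,Y$. Take $X=F_+(x)/\sigma$ and $Y=F_-(x)/\sigma$, so that the left side is $\sigma|P(x)|$. By Harnack's inequality, $\omega_{\zeta_\pm/\sigma}(J)=\omega_i(J)+O(1/\sinh h)$ for all $J$. Let
$$\Omega\coloneqq\{(p,q):\omega_i([p,q])>\tfrac12\}=\{(p,q):p<0<q,\ |p|q>1\},$$
and note that $\nu(\Omega)=\pi/2$. Restricting \eqref{layer} to $\Omega$ and applying Lemma \ref{overlap}, we obtain
$$ \sigma\int_E|P|\,d\omega_z\ge\iint_\Omega(2\omega_i([p,q])-1)\,d\nu-O\Bigl(\omega_z(E^c)+\frac1{\sinh h}\Bigr).$$
To evaluate the main term, let $\theta$ be uniform on $\R/\pi\Z$, and take $X=\tan\theta$, $Y=\tan(\theta+\frac\pi2)$. Both lie in $[p,q]$ with probability exactly $\max(2\omega_i([p,q])-1,0)$. By \eqref{layer}, the main term is the mean of $2/|X-Y|=|\sin2\theta|$, which is $2/\pi$.
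\end{proof}

\begin{corollary}[Slowly varying majorants]\label{major}
Let $z=y+it$ with $t>0$, and let $A,K>0$. If $|P(x)|\le Ae^{K|x-y|}$ for almost all $x\in E$, then
$$ A\sigma(z)\ge\tanh h(z)-7\sqrt{Kt}-5\omega_z(E^c).$$
\end{corollary}

\begin{proof}
Apply Proposition \ref{key}(i) with $M\coloneqq Ae^{2\sqrt{Kt}}$. We have $|P(x)|<M$ for almost all $x\in E$ with $|x-y|\le\sqrt{t/K}$. Hence $\omega_z(\{|P|\ge M\})\le\sqrt{Kt}+\omega_z(E^c)$. Multiplying the resulting bound by $e^{-2\sqrt{Kt}}$ loses at most $2\sqrt{Kt}$.
\end{proof}

\subsection{Comparison with the Chebyshev polynomial}

\begin{lemma}[Lower bound on $h$]\label{hlow}
For $|x|<1$ and $t>0$,
$$ h(x+it)\ge\kappa_0(x)\,t\,\Bigl(1-O\Bigl(\frac{t+1/n}{1-|x|}\Bigr)\Bigr).$$
\end{lemma}

\begin{proof}
By reflection we may take $x\le0$. We may assume that $\eps\coloneqq(t+1/n)/(1-|x|)$ is small, as the claim is otherwise trivial. Put $z=x+it$. If $q$ is a real polynomial of degree at most $n$ with $|q|\le1$ on $[-1,1]$, then the partial fraction expansion of $q/P$ gives $|\Im(q(z)/P(z))|\le\sigma(z)$.

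We apply this with $q(z)=\mathsf T_n(z_\beta)$, where $z_\beta\coloneqq z+\beta(1-z)$ and $0\le\beta\le8/n$. Write $\arccos z_\beta=\theta_\beta-iy_\beta$, so that
$$ \mathsf T_n(z_\beta)=\cos(n\theta_\beta)\cosh(ny_\beta)+i\sin(n\theta_\beta)\sinh(ny_\beta).$$
Within distance $O(t+1/n)$ of $x$, the derivative of $\arccos$ is $-(1+O(\eps))/\sqrt{1-x^2}$. Hence $ny_\beta=(1+O(\eps))\kappa_0(x)t$. Since $1-x\ge\sqrt{1-x^2}$, it also follows that $n\theta_\beta$ changes by more than $2\pi$ as $\beta$ runs over its range. A continuous argument of $\mathsf T_n(z_\beta)$ stays within $\pi/2$ of $n\theta_\beta$, so $\mathsf T_n(z_\beta)/P(z)$ is purely imaginary for some $\beta$. For this $\beta$ we get $\sigma(z)|P(z)|\ge|\mathsf T_n(z_\beta)|\ge\sinh(ny_\beta)$.
\end{proof}

\subsection{The contribution of large scales}

For an even kernel $G\ge0$, a set $S$, and functions $f\ge0$, $A>0$, symmetry and the arithmetic mean--geometric mean inequality give
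\begin{equation}\label{amgm}
\iint_{S^2}G(x-y)f(x)^2\frac{A(x)}{A(y)}\,dx\,dy\ge\iint_{S^2}G(x-y)f(x)f(y)\,dx\,dy.
\end{equation}
For $0<T\le\frac12$ we define
$$ U_T(x)\coloneqq\frac2\pi\int_T^\infty\sigma_t(x)\,\frac{dt}t,\qquad G_T(v)\coloneqq2\int_0^\infty\frac{\Poisson_s(v)}{s+T}\,ds,\qquad m_T(v)\coloneqq\frac2\pi\arctan\frac T{|v|}.$$
The semigroup property and direct integration give
\begin{equation}\label{split}
U_T=\frac1\pi G_T*\sigma_T,\qquad \lambda(x)=|P(x)|U_T(x)+\sum_k|\ell_k(x)|\,m_T(x-x_k).
\end{equation}
Let $\mu$ be the probability measure $\frac2\pi\frac{dr}{1+r^2}$ on $(0,\infty)$. Then $\int\log r\,d\mu(r)=0$, and $m_T(v)=\mu(\{r:|v|\le Tr\})$.

\begin{lemma}[Large scales]\label{large}
Let $S,E\subset[-1,1]$ be measurable.
\begin{itemize}
\item[(i)] For measurable $f\colon[-1,1]\to[0,1]$, the integral $\iint_{S^2}G_T(x-y)f(x)f(y)\,dx\,dy$ is $O(\log\frac1T)$, and is at least
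$$ \int_{-1}^1f(x)^2\log\frac{1-x^2}{T^2}\,dx-\En(f)-O\Bigl(\log\frac1T\int_{[-1,1]\setminus S}f\Bigr).$$
\item[(ii)] If $\sigma(z)\int_E|P|\,d\omega_z\ge\theta\ge0$ for all $z\in S+iT/2$, then
$$ \int_E|P|\,U_T\ge\frac\theta\pi\iint_{S^2}G_T(x-y)\,dx\,dy.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_T(v)\le2\int_0^\infty\Poisson_s(v)\frac{ds}s=1/|v|$. For $a>0$,
$$ \int_0^aG_T=\int_0^\infty\frac2\pi\arctan\frac as\,\frac{ds}{s+T}=\int\log\Bigl(1+\frac{ar}T\Bigr)\,d\mu(r).$$
This is at least $\log\frac aT$, and is $O(\log\frac1T)$ for $a\le2$. The latter bound gives the first claim of (i), and reduces the second to the case $S=[-1,1]$. In that case the double integral equals
$$\int_{-1}^1f(x)^2\int_{-1}^1G_T(x-y)\,dy\,dx-\frac12\iint G_T(x-y)(f(x)-f(y))^2\,dx\,dy,$$
and (i) follows.

For (ii), put $a\coloneqq\Poisson_{T/2}*(1_E|P|)$, so that $a\ge\theta/\sigma_{T/2}$ on $S$. By \eqref{split},
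$$\int_E|P|U_T=\frac1\pi\iint_{\R^2}G_T(x-y)a(x)\sigma_{T/2}(y)\,dx\,dy.$$
Restrict to $S^2$, and apply \eqref{amgm} with $f=1$ and $A=1/\sigma_{T/2}$.
\end{proof}

\section{The lower bound for the sup norm}\label{sup-sec}

In this section and the next, $I\subset[-1,1]$ is an arbitrary closed interval, and
$$ \delta\coloneqq n^{-0.01},\qquad T\coloneqq n^{-0.7}.$$

\begin{proposition}[Testing against a function]\label{supprop}
For every measurable $f\colon[-1,1]\to[0,1]$ vanishing outside $I$,
$$ \|f\|_2^2\,\sup_I\lambda\ge\|f\|_2^2\Bigl(\frac2\pi\log n+C\Bigr)-\frac1\pi\En(f)-O(\delta\log n).$$
\end{proposition}

Replacing a function $f$ by $\min(|f|,N)$ does not increase its energy, and as $N\to\infty$ the $L^2$ norms converge to $\|f\|_2$. So Proposition \ref{supprop} implies the lower bound in Theorem \ref{main}(i).

\begin{proof}
We may assume that $|I|\ge4\delta$ and $\Lambda\coloneqq\sup_I\lambda\le n$, as otherwise the claim is trivial. Put $K\coloneqq n^{0.1}$, and introduce the amplitude
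$$ A(x)\coloneqq\max_{x'\in I}|P(x')|e^{-K|x-x'|}.$$
Then $|P|\le A$ on $I$, and $\log A$ is $K$-Lipschitz. Corollary \ref{major} with $E=I$, together with Lemma \ref{hlow}, gives
$$ A(y)\sigma_t(y)\ge\tanh\bigl((1-O(n^{-0.6}))\kappa_0(y)t\bigr)-O(\sqrt{Kt})\qquad(y\in I_\delta,\ 0<t\le T).$$
The classical integral $\int_0^\infty\log u\,\operatorname{sech}^2u\,du=\log\frac\pi4-\gamma$ yields, after an integration by parts,
$$\frac2\pi\int_0^X\tanh u\,\frac{du}u=\frac2\pi\log X+C+O(e^{-X})\qquad(X\ge1).$$
Since $\sqrt{KT}=n^{-0.3}$, we conclude that for $y\in I_\delta$,
\begin{align}
A(y)\cdot\frac2\pi\int_0^T\sigma_t(y)\,\frac{dt}t&\ge\frac2\pi\log(\kappa_0(y)T)+C-O(n^{-0.3}),\label{s-small}\\
A(y)\sigma_T(y)&\ge1-O(n^{-0.3}).\label{s-top}
\end{align}

Let $x\in S\coloneqq I_{2\delta}$, and let $x+b\in I$ attain the maximum in the definition of $A(x)$. The Lipschitz property forces
\begin{equation}\label{peak}
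|P(x+b)|=A(x+b)=A(x)e^{K|b|}.
\end{equation}
Some point of $I$ within $1/K$ of $x$ has $\Delta\gg1/(Kn)$. So \eqref{crude} gives $A(x)\ge n^{-2}$, and also $|P(x+b)|\le2n$. Therefore $b\ll n^{-0.1}\log n$. In particular $S+b\subset I_\delta$, and $\log\kappa_0(x+b)=\log\kappa_0(x)+O(\delta)$.

For $y\in S$ we have $A(y+b)\le A(y)e^{K|b|}$. Hence \eqref{split}, \eqref{s-top} and \eqref{peak} give
\begin{align*}
|P(x+b)|U_T(x+b)&\ge\frac{A(x)e^{K|b|}}\pi\int_SG_T(x-y)\sigma_T(y+b)\,dy\\
&\ge\frac{1-O(n^{-0.3})}\pi\int_SG_T(x-y)\frac{A(x)}{A(y)}\,dy.
\end{align*}
Adding \eqref{s-small} at the point $x+b$ and using \eqref{ray}, we obtain
$$ \Lambda\ge\frac2\pi\log(\kappa_0(x)T)+C+\frac{1-O(n^{-0.3})}\pi\int_SG_T(x-y)\frac{A(x)}{A(y)}\,dy-O(\delta)$$
for every $x\in S$. Multiply by $f(x)^2$, integrate over $S$, and apply \eqref{amgm} and Lemma \ref{large}(i). As $|I\setminus S|\le4\delta$, the result is
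$$ \|f\|_2^2\Lambda\ge\int_If(x)^2\Bigl(\frac2\pi\log(\kappa_0(x)T)+C+\frac1\pi\log\frac{1-x^2}{T^2}\Bigr)dx-\frac1\pi\En(f)-O(\delta\log n).$$
The expression in parentheses is identically $\frac2\pi\log n+C$.
\end{proof}

\section{The lower bound for the integral}\label{int-sec}

We now prove the lower bound in Theorem \ref{main}(ii), with error $O(\delta\log n)$. We may assume that $|I|\ge4\delta$ and $\int_I\lambda\le|I|\log n$, as otherwise there is nothing to prove.

The function $\lambda$ is the maximum of the polynomials $\sum_k\pm\ell_k$. By Markov's inequality, each such polynomial $q$ obeys $\sup_I|q|\le\frac{8n^2}{|I|}\int_I|q|$. So \eqref{crude} gives
\begin{equation}\label{poly}
\sup_I|P|\le n^3.
\end{equation}

We treat the two terms of $\lambda$ in \eqref{split} separately. For $z\in I_\delta+iT/2$ we have $\omega_z(I^c)\le T/\delta$, and $h(z)\gg nT$ by Lemma \ref{hlow}. By Proposition \ref{key}(ii), we may apply Lemma \ref{large}(ii) with $E=I$, $S=I_\delta$ and $\theta=\frac2\pi-O(n^{-0.6})$. Together with Lemma \ref{large}(i), this gives
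\begin{equation}\label{i-large}
\int_I|P|\,U_T\ge\frac2{\pi^2}\Bigl(\int_I\log\frac{1-x^2}{T^2}\,dx-\En(1_I)\Bigr)-O(\delta\log n).
\end{equation}
By \eqref{cprime}, it remains to show that
\begin{equation}\label{i-small}
\sum_k\int_I|\ell_k(x)|\,m_T(x-x_k)\,dx\ge\frac4{\pi^2}\int_I\bigl(\log(\kappa_0(s)T)+c_0\bigr)\,ds-O(\delta\log n).
\end{equation}
For this we use two further scales,
$$ \eta\coloneqq n^{-0.55},\qquad v_0\coloneqq n^{-0.6}.$$

\subsection{The local frequency}

\begin{lemma}[Linear growth]\label{linear}
For $s\in I_\delta$, put
$$\kappa=\kappa(s)\coloneqq\frac1\pi\int_{I^c}\frac{\log|P(v)|}{(v-s)^2}\,dv.$$
If $|\Re z-s|\le3\eta\log n$ and $|\Im z|\le2\eta$, then
$$ \log|P(z)|\le\kappa|\Im z|+O(\log n).$$
If also $\Delta(z)\ge n^{-2}$, then $\log|P(z)|=\kappa|\Im z|+O(\log n)$. Moreover, $(1-O(n^{-0.4}))\kappa_0(s)\le\kappa\ll n^{1.1}$.
\end{lemma}

\begin{proof}
By \eqref{poly} and the extremal property of Chebyshev polynomials, the leading coefficient of $P$ is at most $n^3\delta^{-n}$. Combining this with the lower bound in \eqref{crude} gives $\int_\R\frac{|\log|P(v)||}{1+v^2}\,dv\ll n\log n$. Hence
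\begin{equation}\label{tail}
\int_{I^c}\frac{|\log|P(v)||}{(v-s)^2}\,dv\ll\delta^{-2}n\log n,
\end{equation}
which gives the upper bound on $\kappa$.

For real $z$, the claims about $\log|P(z)|$ follow from \eqref{crude} and \eqref{poly}. So by symmetry let $\Im z>0$. As the zeroes of $P$ are real, $\log|P(z)|=\int_\R\log|P|\,d\omega_z$. For $v\notin I$, the density of $\omega_z$ is $\frac{\Im z}{\pi(v-s)^2}(1+O(\delta^{-1}\eta\log n))$. By \eqref{tail}, the set $I^c$ thus contributes
$$\kappa\Im z+O(\delta^{-3}\eta^2n\log^2n)=\kappa\Im z+O(1).$$
The interval $I$ contributes at most $3\log n$, by \eqref{poly}. In the other direction, \eqref{crude} gives
$$ \log|P(v)|\ge-5\log n-\sum_k\log^+\frac1{n^5|v-x_k|}.$$
If $\Delta(z)\ge n^{-2}$, then the density of $\omega_z$ is at most $n^2$ on the support of each summand. So $I$ contributes at least $-5\log n-O(1)$.

Finally take $z=s+i\eta$. Since $\sigma(z)\le1/\eta$, we have $\kappa\eta\ge\log\sinh h(z)-O(\log n)$. The lower bound on $\kappa$ now follows from Lemma \ref{hlow}.
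\end{proof}

\subsection{A local trace formula}

Let $g(z)\coloneqq\frac1{\eta\sqrt\pi}e^{-z^2/\eta^2}$.

\begin{lemma}[Local trace bound]\label{trace}
If $s\in I_\delta$ and $n^{-2}\le|v|\le v_0$, then
$$ \sum_{k:|x_k-s|\le2\eta\log n}g(x_k-s)\,|\ell_k(x_k+v)|\ge\frac{|\sin(\kappa(s)v)|}{\pi|v|}-O\Bigl(\frac{\log n}\eta\Bigr).$$
\end{lemma}

\begin{proof}
By the pigeonhole principle, choose real $s_\pm$ with $\eta\log n\le\pm(s_\pm-s)\le2\eta\log n$ and $\Delta(s_\pm)\ge n^{-2}$. Let $\Gamma$ be the anticlockwise boundary of the rectangle $[s_-,s_+]\times[-\eta,\eta]$. Since $P(x_k+v)/P'(x_k)=v\,\ell_k(x_k+v)$, the residue theorem gives
$$ v\sum_{s_-<x_k<s_+}g(x_k-s)\ell_k(x_k+v)=\frac1{2\pi i}\int_\Gamma g(z-s)\frac{P(z+v)}{P(z)}\,dz.$$
On the vertical sides, $|P(z+v)/P(z)|\le n^{O(1)}$ by Lemma \ref{linear}, while $g(z-s)\ll\eta^{-1}e^{-\log^2n}$. These sides therefore contribute $O(n^{-10})$.

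Within distance $\frac34\eta$ of the upper side, the harmonic function $\log|P(z)|-\kappa\Im z$ is $O(\log n)$. The interior gradient estimate then gives $P'/P=-i\kappa+O(\eta^{-1}\log n)$ within distance $v_0$ of that side. Integrating, and using $v_0\eta^{-1}\log n=o(1)$, we obtain
$$ \frac{P(z+v)}{P(z)}=e^{-i\kappa v}+O\Bigl(\frac{|v|\log n}\eta\Bigr)$$
on the upper side. The conjugate estimate holds on the lower side. We have $\int_\R g(x\pm i\eta)\,dx=1$ and $\int_\R|g(x\pm i\eta)|\,dx=e$, and the tails beyond the rectangle are $O(n^{-10})$. Hence the contour integral equals
$$ \frac{e^{i\kappa v}-e^{-i\kappa v}}{2\pi i}+O\Bigl(\frac{|v|\log n}\eta\Bigr).$$
Divide by $v$ and apply the triangle inequality.
\end{proof}

\subsection{Conclusion of the argument}

Put $\Phi(X)\coloneqq\int_0^X|\sin u|\,\frac{du}u$. We insert the Fourier expansion $|\sin u|=\frac4\pi\sum_{k\ge1}\frac{1-\cos2ku}{4k^2-1}$, and use $\int_0^Y(1-\cos u)\frac{du}u=\log Y+\gamma+O(1/Y)$ for $Y\ge1$. This gives
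\begin{equation}\label{phi}
\Phi(X)=\frac2\pi(\log X+c_0)+O(1/X)\qquad(X\ge1).
\end{equation}
In particular $\Phi(X)\ge\frac2\pi(\log X+c_0)-O(X^{-1/2})$ for all $X>0$. Consequently
\begin{equation}\label{sinc}
\int_\R m_T(v)\frac{|\sin\kappa v|}{\pi|v|}\,dv=\frac2\pi\int\Phi(\kappa Tr)\,d\mu(r)\ge\frac4{\pi^2}\bigl(\log(\kappa T)+c_0\bigr)-O((\kappa T)^{-1/2}).
\end{equation}
The ranges $|v|<n^{-2}$ and $|v|>v_0$ contribute $O(\kappa n^{-2}+T/v_0)=O(n^{-0.1})$ to the left side.

Now multiply the bound in Lemma \ref{trace} by $m_T(v)$, and integrate over $s\in I_\delta$ and $n^{-2}\le|v|\le v_0$. Every point $x_k+v$ that occurs lies in $I$, and $\int_\R g(x_k-s)\,ds=1$. So the left side integrates to at most the left side of \eqref{i-small}. The error term integrates to $O(v_0\eta^{-1}\log n)=O(n^{-0.05}\log n)$. By \eqref{sinc} and the lower bound on $\kappa$, we obtain \eqref{i-small} with $I_\delta$ in place of $I$ on the right. Restoring $I$ costs $O(\delta\log n)$. Adding \eqref{i-large} and \eqref{i-small} proves the lower bound in Theorem \ref{main}(ii).

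\section{Constructing optimal nodes}\label{constr-sec}

We now prove the upper bounds in Theorem \ref{main}. The operator associated with $\En$ is
$$ Du(x)\coloneqq\int_{-1}^1\frac{u(x)-u(y)}{|x-y|}\,dy.$$
It is continuous from $C^1([-1,1])$ to $C([-1,1])$, and preserves smoothness. Call $u$ \emph{admissible} if $u^{-2}$ is a polynomial and $u$ is positive on $[-1,1]$. Every positive smooth function on $[-1,1]$ is a $C^1$ limit of admissible ones.

\subsection{Nodes with a prescribed amplitude}

Let $\psi$ be the digamma function. For real $s$, let $\tau$ be the fractional part of $s-\frac12$, and put
$$ W(s)\coloneqq-\frac{\sin\pi\tau}\pi\bigl(\psi(\tau)+\psi(1-\tau)+2\log\pi\bigr).$$
This extends to a continuous, even, $1$-periodic function. As $\psi(\frac12)=-\gamma-2\log2$, we have $W(0)=C$. From $\sum_{0\le j<N}\frac1{\tau+j}=\log N-\psi(\tau)+O(1/N)$ and \eqref{phi},
$$ -\int_0^1\psi(\tau)\sin\pi\tau\,d\tau=\lim_{N\to\infty}\Bigl(\Phi(\pi N)-\frac2\pi\log N\Bigr)=\frac2\pi(\log\pi+c_0).$$
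Hence $\int_0^1W=4c_0/\pi^2=C'/2$.

\begin{proposition}[Bernstein--Szeg\H{o} nodes]\label{bs}
Let $u$ be admissible, and let $n$ be large depending on $u$. There is a smooth decreasing bijection $X\colon[0,n]\to[-1,1]$, with $X'\ll_un^{-1}$ and $X''\ll_un^{-2}$, such that the nodes $X(k-\frac12)$, $1\le k\le n$, satisfy
$$ \lambda(x)=|\cos\pi s|\Bigl(\frac2\pi\log n-\frac{Du(x)}{\pi u(x)}\Bigr)+W(s)+O\Bigl(\frac1{1+\min(s,n-s)}\Bigr)+O_u\Bigl(\frac1n\Bigr)$$
for all $x=X(s)$. For $u=1$ these are the Chebyshev nodes.
\end{proposition}

\begin{proof}
By the Fej\'er--Riesz theorem, $1/u(\cos\theta)=|H(e^{i\theta})|$ for a real polynomial $H$ with $H(0)>0$ and no zeroes in the closed unit disk. Then $\alpha(\theta)\coloneqq\arg H(e^{i\theta})$ is smooth, odd and $2\pi$-periodic. The formula
$$ Q(\cos\theta)\coloneqq\Re\bigl(e^{in\theta}\overline{H(e^{i\theta})}\bigr)=\frac{\cos(n\theta-\alpha(\theta))}{u(\cos\theta)}$$
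defines a polynomial $Q$ of degree $n$. Define the odd function $\theta(s)$ by $n\theta(s)-\alpha(\theta(s))=\pi s$, and put $X(s)\coloneqq\cos\theta(s)$. As a function of $r\in[-1,1]$, we have $\theta(nr)=\pi r+O_u(1/n)$ in each fixed $C^j$ norm. This gives the bounds on $X'$ and $X''$.

Since $Q(X(s))=\cos(\pi s)/u(X(s))$, the zeroes of $Q$ are the points $X(s_k)$ with $s_k\coloneqq k-\frac12$. For $x=X(s)$ not a node, we therefore have
\begin{equation}\label{bs-lam}
\lambda(x)=\frac{|\cos\pi s|}\pi\sum_k\frac{u(X(s_k))}{u(x)}\cdot\frac{|X'(s_k)|}{|X(s_k)-x|}.
\end{equation}
By reflection and continuity we may assume $0<s\le n/2$.

The function $r\mapsto|X'(r)|\frac{u(X(r))-u(x)}{|X(r)-x|}$ has total variation $O_u(1/n)$ on $[0,n]$, and its integral is $-Du(x)$. So the sum in \eqref{bs-lam} is $\Sigma-Du(x)/u(x)+O_u(1/n)$, where
$$\Sigma\coloneqq\sum_k\frac{|X'(s_k)|}{|X(s_k)-x|}.$$
To evaluate $\Sigma$, put $\beta(r)\coloneqq\log\bigl|\frac{X(r)-X(s)}{r^2-s^2}\bigr|$. We have
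$$X(r)-X(s)=-2\sin\frac{\theta(r)-\theta(s)}2\,\sin\frac{\theta(r)-\theta(-s)}2,$$
and for $r\in[0,n]$ both half-angles are at most $\frac{3\pi}4+o(1)$ in magnitude. It follows that $\beta$ is smooth, with $\beta'\ll_un^{-1}$ and $\beta''\ll_un^{-2}$. Moreover,
$$ \frac{|X'(r)|}{|X(r)-x|}=\frac1{|r-s|}+\frac{\sgn(r-s)}{r+s}+\sgn(r-s)\beta'(r).$$
We sum the three terms over $r=s_k$, the first exactly and the others by comparison with integrals:
\begin{align*}
\sum_k\frac1{|s_k-s|}&=\psi(s+\tfrac12)+\psi(n-s+\tfrac12)-\psi(\tau)-\psi(1-\tau)\\
&=\log\bigl((1+s)(n-s)\bigr)-\psi(\tau)-\psi(1-\tau)+O\Bigl(\frac1{1+s}\Bigr),\\
\sum_k\frac{\sgn(s_k-s)}{s_k+s}&=\log\frac{n+s}{4(1+s)}+O\Bigl(\frac1{1+s}\Bigr),\\
\sum_k\sgn(s_k-s)\beta'(s_k)&=\beta(n)+\beta(0)-2\beta(s)+O_u\Bigl(\frac1n\Bigr)\\
&=\log\frac4{(n^2-s^2)\theta'(s)^2}+O_u\Bigl(\frac1n\Bigr).
\end{align*}
As $\theta'(s)=\frac\pi n(1+O_u(1/n))$, we conclude that
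$$\Sigma=2\log\frac n\pi-\psi(\tau)-\psi(1-\tau)+O\Bigl(\frac1{1+s}\Bigr)+O_u\Bigl(\frac1n\Bigr).$$
Since $|\cos\pi s|=\sin\pi\tau$, the claim follows.
\end{proof}

\subsection{The upper bound for the integral}

Write $\int_I\lambda=\int_{X^{-1}(I)}\lambda(X(s))|X'(s)|\,ds$, and average Proposition \ref{bs} over unit intervals in $s$. This gives
\begin{equation}\label{int-up}
\int_I\lambda=|I|\Bigl(\frac4{\pi^2}\log n+\frac{C'}2\Bigr)-\frac2{\pi^2}\int_I\frac{Du}u+O_u\Bigl(\frac{\log n}n\Bigr).
\end{equation}
With $u=1$ and $I=[-1,1]$, this identifies \eqref{cprime} with the constant of \cite{bgt}.

For general $I$, take smooth functions $0<u\le1$ that equal $1$ on $I$ and converge pointwise to $1_I$. By dominated convergence,
$$ \int_I\frac{Du}u=\int_I\int_{[-1,1]\setminus I}\frac{1-u(y)}{|x-y|}\,dy\,dx\to\En(1_I).$$
Approximating these functions by admissible ones and using \eqref{int-up} completes the proof of Theorem \ref{main}(ii).

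\subsection{The upper bound for the sup norm}

Here $u$ should be an approximate ground state. We also need to compensate for the error term of Proposition \ref{bs} near $\pm1$.

\begin{lemma}[Supersolutions]\label{super}
For any $\eps,B>0$ there is an admissible $u$ such that $Du/u\ge\En_*(I)-4\eps$ on $I$, and $Du/u\ge\En_*(I)-4\eps+B$ on $I\cap\{-1,1\}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space of functions with $\|f\|_2^2+\En(f)<\infty$, and write $\En(f,\phi)$ for the bilinear form of $\En$. By Fubini's theorem, $\En(f,\phi)=\int f\,D\phi$ for $f\in\mathcal H$ and smooth $\phi$. Direct computation shows that $Dx^k$ is a polynomial with leading term $d_kx^k$, where $d_k\coloneqq2\sum_{1\le j\le k}1/j$. Since $D$ is symmetric, the orthonormal Legendre polynomials $p_k$ obey $Dp_k=d_kp_k$. Bessel's inequality then gives $\En(f)\ge\sum_kd_k\langle f,p_k\rangle^2$. As $d_k\to\infty$, the space $\mathcal H$ embeds compactly in $L^2$.

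Let $\chi_j(x)\coloneqq\max(0,1-j(1-|x|))$, and put
$$ V_j(x)\coloneqq\En_*(I)-2\eps-j\dist(x,I)+B\chi_j(x).$$
We claim that for some $j$,
\begin{equation}\label{coercive}
\En(f)-\int V_jf^2\ge\eps\|f\|_2^2\qquad\text{for all }f\in\mathcal H.
\end{equation}
Otherwise there are $f_j$ with $\|f_j\|_2=1$ and
$$\En(f_j)+j\int\dist(x,I)f_j(x)^2\,dx<\En_*(I)-\eps+B\int\chi_jf_j^2.$$
A subsequence converges in $L^2$ and almost everywhere to some $f$ with $\|f\|_2=1$. Along it, $\int\chi_jf_j^2\to0$. The limit $f$ vanishes outside $I$, and $\En(f)\le\En_*(I)-\eps$ by Fatou's lemma. This contradicts the definition of $\En_*(I)$.

Fix $V=V_j$ obeying \eqref{coercive}. Then $\En(f)-\int Vf^2-2\int f$ has a unique minimizer $f\in\mathcal H$. We have $f\ge0$, because $|f|$ does at least as well. The Euler--Lagrange equation is
$$ \En(f,\phi)=\int(Vf+1)\phi\qquad(\phi\in\mathcal H),$$
and in particular $f\not\equiv0$.

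To smooth $f$, we use the kernel $\Pi_r(x,y)\coloneqq\sum_kr^kp_k(x)p_k(y)$ with $0<r<1$. By the addition formula for Legendre polynomials,
$$ \Pi_r(x,y)=\frac1{4\pi}\int_0^{2\pi}\frac{(1-r^2)\,d\varphi}{\bigl(1+r^2-2r(xy+\sqrt{1-x^2}\sqrt{1-y^2}\cos\varphi)\bigr)^{3/2}}.$$
So $\Pi_r$ is positive, and as $r\to1$ it tends to zero uniformly away from the diagonal. The series shows that it is smooth, has unit integral in $y$, and obeys $D_x\Pi_r=D_y\Pi_r$. Thus $u(x)\coloneqq\int\Pi_r(x,y)f(y)\,dy$ is smooth and positive, and
$$ Du(x)=\En(f,\Pi_r(x,\cdot))=1+\int\Pi_r(x,y)V(y)f(y)\,dy.$$
Since $V$ is uniformly continuous and $f\ge0$ is integrable, the last integral is at least $(V(x)-\eps)u(x)-1$ for all $x$, once $r$ is close to $1$. Hence $Du/u\ge V-\eps$. A sufficiently good admissible approximation to $u$ has the required properties.
\end{proof}

Let $\eps>0$ be small, and let $B$ be a large absolute constant. Take $u$ from Lemma \ref{super} and the nodes from Proposition \ref{bs}. Put $N\coloneqq\frac2\pi\log n-\frac1\pi(\En_*(I)-4\eps)$, and let $x=X(s)\in I$.

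Suppose first that $\min(s,n-s)\ge1/\eps$. Since $W$ is continuous and periodic, and $N\to\infty$,
$$ \lambda(x)\le\max_{s'}\bigl(N|\cos\pi s'|+W(s')\bigr)+O(\eps)+o(1)=N+C+O(\eps)+o(1).$$
Otherwise $x$ is within $o(1)$ of one of $\pm1$, and that point must belong to $I$ when $n$ is large. Then $\lambda(x)\le N-B/\pi+O(1)$ with an absolute implied constant, and this is at most $N+C$ for $B$ large. Sending $\eps\to0$ completes the proof of Theorem \ref{main}(i).

\section{Measurable sets and individual points}\label{meas-sec}

In this section we use the scales
$$ L\coloneqq\log n,\qquad t\coloneqq L^2/n,\qquad R\coloneqq L^4/n,\qquad T\coloneqq L^6/n.$$
Since $|(\log\sigma_s)'|\le1/s$, the function $\log U_T$ is $1/T$-Lipschitz. Also $U_T=\frac2\pi\int_T^\infty\Poisson_{s-t}*\sigma_t\,\frac{ds}s$. So \eqref{amgm} gives, for any measurable $S\subset[-1,1]$,
\begin{equation}\label{avg}
\int_S\frac{U_T}{\sigma_t}\ge\frac2\pi\int_T^\infty\langle\Poisson_{s-t}*1_S,1_S\rangle\,\frac{ds}s.
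\end{equation}

\subsection{Proof of Theorem \ref{meas}}

By inner approximation we may assume that $E$ is a compact subset of $(-1,1)$. Then $h(y+it)\ge L^2/2$ for $y\in E$, by Lemma \ref{hlow}. Since $\Poisson_s*1_E\to1_E$ in $L^1$ as $s\to0$, there are sets $S=S_n\subset E$, independent of the nodes, such that $|E\setminus S|=o(1)$ and $\omega_{y+it}(E^c)=o(1)$ uniformly for $y\in S$. For the same reason,
\begin{equation}\label{dens}
\langle\Poisson_s*1_S,1_S\rangle\ge|E|-o(1)\qquad\text{uniformly for }0<s\le1/L.
\end{equation}

Let $\Lambda$ be the essential supremum of $\lambda$ on $E$. By \eqref{split}, $|P|\le\Lambda/U_T$ almost everywhere on $E$. Corollary \ref{major}, with $A=\Lambda/U_T(y)$ and $K=1/T$, gives $\Lambda\ge(1-o(1))U_T(y)/\sigma_t(y)$ for $y\in S$. Integrating over $S$ and using \eqref{avg} and \eqref{dens}, we obtain $\Lambda\ge(\frac2\pi-o(1))L$.

For the integral, Proposition \ref{key}(ii) lets us apply Lemma \ref{large}(ii) at scale $2t$, with $\theta=\frac2\pi-o(1)$. By \eqref{dens},
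$$ \int_E\lambda\ge\int_E|P|U_{2t}\ge\Bigl(\frac4{\pi^2}-o(1)\Bigr)\int_0^{1/L}\frac{\langle\Poisson_s*1_S,1_S\rangle}{s+2t}\,ds\ge\Bigl(\frac{4|E|}{\pi^2}-o(1)\Bigr)L.$$
This proves Theorem \ref{meas}.

\subsection{Proof of Theorem \ref{point}}

If (i) fails, then there are $\eps>0$ and a set of positive measure on which $\lambda^{(n)}\le(\frac2\pi-\eps)\log n$ for all large $n$. This contradicts Theorem \ref{meas}.

If (ii) fails, then $\lambda^{(n)}(x)-\frac2\pi\log n\to-\infty$ at every point of some interval. By the Baire category theorem, this interval contains a closed interval $I\subset(-1,1)$ on which $\lambda=\lambda^{(n)}\le\Lambda\coloneqq\frac2\pi L$ for all large $n$. We will find a point of $I$ at which $\lambda^{(n)}\ge\frac2\pi\log n-O(1)$ infinitely often, which is a contradiction. Implied constants may now depend on $I$. Put $I'\coloneqq\frac13I$ and $L'\coloneqq\log(nT)=6\log L$.

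\emph{Step 1: many points are nearly extremal.} We have $|P|\le\Lambda/U_T$ on $I$. For $x\in2I'$ and $0<s\le T$, Corollary \ref{major} and Lemma \ref{hlow} give
$$\frac{\Lambda\sigma_s(x)}{U_T(x)}\ge\tanh\frac{ns}2-O\bigl(\sqrt{s/T}\bigr).$$
Integrating against $ds/s$ and using \eqref{ray}, we obtain
\begin{equation}\label{boot}
\lambda(x)\ge|P(x)|U_T(x)\Bigl(1+\frac{L'-O(1)}L\Bigr)\qquad(x\in2I').
\end{equation}
For $y\in I'$, apply Proposition \ref{key}(i) at $y+it$ with $M\coloneqq(1-20/L)/\sigma_t(y)$. As $h(y+it)\ge L^2/2$ and $t/R=L^{-2}$, the set of $x\in[y-R,y+R]$ with $|P(x)|\ge M$ has $\omega_{y+it}$-measure at least $1/L$. For such $x$ we have $U_T(x)\ge(1-L^{-2})U_T(y)$. So \eqref{boot} yields
$$ \lambda(x)\ge Z(y)\coloneqq\frac{U_T(y)}{\sigma_t(y)}\Bigl(1+\frac{L'-B_0}L\Bigr)$$
for some constant $B_0$. In particular $Z\le\Lambda$ on $I'$.

On the other hand, $\langle\Poisson_s*1_{I'},1_{I'}\rangle\ge|I'|-O(\sqrt s)$. By \eqref{avg}, the mean of $Z$ on $I'$ is therefore at least
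$$ \frac2\pi\bigl(L-L'-O(1)\bigr)\Bigl(1+\frac{L'-B_0}L\Bigr)\ge\Lambda-O(1).$$
Hence there is a constant $B_1$ such that $Z\ge\Lambda-B_1$ on a set $Y\subset I'$ with $|Y|\ge|I'|/2$. Writing $\mathcal A\coloneqq\{x\in2I':\lambda(x)\ge\Lambda-B_1\}$, we conclude that
\begin{equation}\label{many}
\omega_{y+it}(\mathcal A\cap[y-R,y+R])\ge1/L\qquad(y\in Y).
\end{equation}

\emph{Step 2: regularization.} Partition $\R$ into intervals $J$ of length $R$. There are $\asymp1/R$ of them with $|Y\cap J|\gg R$. For each of these, integrating \eqref{many} over $Y\cap J$ gives $|\mathcal A\cap3J|\gg R/L$.

Call the intervals $[\frac j{nL},\frac{j+1}{nL}]$, $j\in\Z$, \emph{cells}. By Bernstein's inequality for the polynomials $\sum_k\pm\ell_k$ on $I$, the function $\lambda$ is $O(nL)$-Lipschitz on $\frac52I'$. So $\lambda\ge\Lambda-O(1)$ on every cell that meets $\mathcal A$. For each $J$ as above, select $\asymp nR$ cells meeting $\mathcal A\cap3J$, and let $\mathcal A_n\subset I$ be the union of all the selected cells. Then $\lambda^{(n)}\ge\Lambda-O(1)$ on $\mathcal A_n$, and
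$$ |\mathcal A_n|\asymp\frac1L,\qquad|\mathcal A_n\cap J'|\ll\frac{|J'|}L\quad\text{for every interval $J'$ with }|J'|\ge R.$$

\emph{Step 3: Borel--Cantelli.} Take $n_j\coloneqq j^{20j}$ for large $j$. Then $\sum_j|\mathcal A_{n_j}|\gg\sum_j\frac1{j\log j}=\infty$. For $k>j$, the cells for $n_j$ are longer than the scale $R$ for $n_k$. Hence
$$|\mathcal A_{n_j}\cap\mathcal A_{n_k}|\ll|\mathcal A_{n_j}|\,|\mathcal A_{n_k}|.$$
By the Kochen--Stone lemma \cite{ks}, these two properties imply that a set of points of positive measure lies in infinitely many of the $\mathcal A_{n_j}$. This is the required contradiction, and the proof of Theorem \ref{point} is complete.

\end{document}
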